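\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Main Theorem}

\newcommand{\oo}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oC}{\overline{C}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\tr}{tr}

\title{Castelnuovo's inequality for the number of moduli of surfaces whose Albanese map is birational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
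We prove that a minimal surface of general type whose Albanese map is birational onto its image depends on at most $p_g+q$ moduli. This is stronger than the bound $p_g+2q$ stated by Castelnuovo in 1949, and no assumption is made on the singularities of the Albanese image or on irrational pencils. Our bound is attained for $q=3$ and every $p_g \geq 3$, and it is optimal up to the additive constant $2$ for every $q$. On the other hand, Castelnuovo's inequality fails in every Albanese degree $d \geq 2$. We also obtain a bound in all dimensions, which is attained by ample divisors in abelian varieties. The proof uses deformations with constant periods and the polar divisors of the Gauss map.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{2020 Mathematics Subject Classification}: 14J29, 14J10, 14K12}
\footnotetext{\textit{Keywords}: Irregular surface, number of moduli, Albanese map, Gauss map}}

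\section{Introduction}\label{sec.intro}

Bounding the number of moduli $M$ of a surface of general type in terms of its numerical invariants is a classical problem. For irregular surfaces it goes back to Castelnuovo, who stated in \cite{Cas49} that
\begin{equation}\label{eq.castelnuovo}
M \leq p_g+2q
\end{equation}
for every irregular surface without irrational pencils.

Catanese showed in \cite{Cat84}, by means of branched covers, that \eqref{eq.castelnuovo} is false in this generality. In the same paper he proved the two inequalities
\[
M \leq p_g+3q-3, \qquad K^2 \geq 6 \chi,
\]
assuming that $q \geq 3$ and that the exterior product of two holomorphic $1$-forms defines a reduced, irreducible curve. Reider \cite{Re88} later obtained bounds of Castelnuovo's type under assumptions of global generation on the cotangent bundle.

Catanese's hypothesis forces the Albanese map to be an immersion outside a finite set. So it excludes contracted curves, as well as cuspidal edges of the Albanese image. It is natural to ask what remains true when the Albanese map is only assumed to be \emph{birational} onto its image. For the inequality $K^2 \geq 6\chi$ this was a conjecture of Reid, recently proved by Du and Ling \cite{DL26} after earlier work of Mendes Lopes and Pardini \cite{MLP11}. Here we answer the question for the number of moduli. It turns out that \eqref{eq.castelnuovo} holds, and that the coefficient of $q$ can be halved. The following statement collects Theorem \ref{theo.main} and Propositions \ref{prop.sharp} and \ref{prop.covers}.

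\begin{theoA}
Let $S$ be a minimal surface of general type whose Albanese map is birational onto its image. Then
\[
M(S) \leq p_g(S)+q(S).
\]
Equality holds for every smooth ample divisor in an abelian threefold, and for every $q \geq 4$ there exists such a surface $S$ with $M(S)=p_g(S)+q-2$.

On the other hand, for every $d \geq 2$ and $q \geq 3$ the difference $M-p_g$ is unbounded among the surfaces of irregularity $q$, without irrational pencils, whose Albanese map has degree $d$ onto its image.
\end{theoA}

The bound $M \leq p_g+q$ also holds, whatever the Albanese degree, when $q \geq 3$ and the cotangent bundle is globally generated outside a finite set (Corollary \ref{cor.immersion}). In particular it holds under Catanese's hypothesis. For $n$-dimensional varieties of general type with birational Albanese map we obtain the bound $p_g+nq-n(n+1)/2$, which is sharp for $q=n+1$.

As in \cite{Cas49} and \cite{Cat84}, we read the deformations of $S$ on the curve where two $1$-forms $\omega_1$, $\omega_2$ become dependent. We keep only its moving part $C$. The deformations that preserve the periods of $\omega_1$ and $\omega_2$ give a linear series $U$ on $C$, and nothing is lost by discarding the fixed part, provided that $S$ is general in its family. This is an instance of a principle used by Arbarello and Cornalba \cite{AC81} for maps of curves. We then multiply $U$ by the series cut out on $C$ by the remaining $1$-forms; the products are close relatives of the adjoint forms of \cite{CP95} and \cite{PZ03}. Hopf's lemma now gives $M \leq p_g+2q-3$. To reach $p_g+q$ we must exclude that both series come from a curve $\oC$ of small genus. We do this by showing that, whenever they come from a curve $\oC$, the trace map embeds $U$ in the canonical series of $\oC$.

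The paper is divided as follows.

Section \ref{sec.prel} contains preliminary material on families, on the Gauss map and on products of linear series.

In Section \ref{sec.constr} we construct the series $U$ in arbitrary dimension and we bound its product with the $1$-forms (Propositions \ref{prop.U} and \ref{prop.upper}).

Section \ref{sec.moduli} deals with surfaces. It contains the trace argument (Proposition \ref{prop.trace}) and the proof of the inequality $M \leq p_g+q$.

The examples are described in Section \ref{sec.examples}, and Section \ref{sec.open} lists the questions that we leave unanswered.

\bigskip

\textbf{Notation and conventions.} All varieties are defined over $\CC$. A \emph{surface} or an \emph{$n$-fold} is smooth, connected and projective. For an $n$-fold $X$ we set $p_g=h^0(X, \, K_X)$ and $q=h^0(X, \, \Omega^1_X)$. We write $a \colon X \to A=\Alb(X)$ for the Albanese map, and we call it \emph{birational} if it is birational onto its image. An \emph{irrational pencil} is a morphism with connected fibres onto a curve of positive genus.

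If $U$ and $B$ are vector subspaces of a function field, $UB$ denotes the span of the products $ub$ with $u \in U$ and $b \in B$. Open sets are Euclidean, unless otherwise specified.

\section{Preliminaries}\label{sec.prel}

\subsection{Families and number of moduli}\label{sub.families}

A \emph{family of maximal variation} is a smooth projective morphism $\XX \to T$ with connected fibres $X_t$, over a smooth irreducible algebraic variety, such that every birational class occurs for at most countably many $t \in T$.

The set of points $t$ such that $X_t$ has birational Albanese map is open. Indeed, if $a_t$ is birational, we can choose $x \in X_t$ such that $a_t$ is an immersion at $x$ and $a_t^{-1}(a_t(x))=\{x\}$. By properness, the relative Albanese map is a closed embedding over a neighbourhood of $a_t(x)$.

The \emph{number of moduli} $M(S)$ of a minimal surface of general type is the dimension at $[S]$ of Gieseker's moduli space \cite{Gi77}, or equivalently the dimension of the base of its Kuranishi family. Let $\mathcal{M}$ be an irreducible component of dimension $M(S)$ through $[S]$. There is a family of minimal surfaces $\XX \to T$ whose classifying map $T \to \mathcal{M}$ is dominant and quasi-finite. The Kuranishi family of $S$ covers a neighbourhood of $[S]$. Hence, if $S$ has birational Albanese map, so does some fibre of $\XX \to T$. It is therefore enough to bound the dimension of families of maximal variation.

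\subsection{The Gauss map and its polar divisors}\label{sub.gauss}

Let $X$ be an $n$-fold of general type with birational Albanese map, where $n \geq 2$. Set $V=H^0(X, \, \Omega^1_X)$ and $Y=a(X)$. Since $Y$ is of general type, its stabilizer in $A$ is finite \cite[Section 10]{Ue75}. So $q \geq n+1$, and the Gauss map
\[
X \dashrightarrow \mathrm{Gr}(n, \, V^{\vee}), \qquad x \longmapsto da(T_xX),
\]
is generically finite onto its image \cite[Section 4]{GH79}.

Let $\rho \colon X' \to X$ be a birational morphism, with $X'$ smooth, on which the Gauss map becomes a morphism $\gamma$. Let $\EE^{\vee} \subset V^{\vee} \otimes \oo_{X'}$ be the pull-back of the tautological subbundle. The evaluation of $1$-forms and the differential of $a$ factor as
\begin{equation}\label{eq.factor}
V \otimes \oo_{X'} \twoheadrightarrow \EE \hookrightarrow \rho^*\Omega^1_X, \qquad
\rho^*T_X \hookrightarrow \EE^{\vee} \hookrightarrow V^{\vee} \otimes \oo_{X'}.
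\end{equation}
We denote by $X^{\circ} \subset X'$ the dense Zariski open subset where $\rho$ is an isomorphism and $a$ is an immersion; there $\EE=\Omega^1_X$. A global section of $\EE^{\vee}$ is a constant vector field on $A$ tangent to $Y$, so
\begin{equation}\label{eq.nosections}
H^0(X', \, \EE^{\vee})=0.
\end{equation}

Let $W=\langle \omega_1, \ldots, \omega_n \rangle \subset V$ be a general subspace of dimension $n$, and put $\theta=\omega_1 \wedge \cdots \wedge \omega_n$. The \emph{polar divisor} $C \subset X'$ is the zero divisor of $\theta$, seen as a section of $\det \EE$.

\begin{lemma}\label{lem.polar}
For a general $W$ the following holds:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $C$ is reduced and irreducible, and it meets $X^{\circ}$;
\item[$\boldsymbol{(ii)}$] at a general point $x \in C$, the image $W_x$ of $W$ in the fibre $\EE_x$ is a hyperplane;
\item[$\boldsymbol{(iii)}$] if $\eta \in V$ satisfies $\eta(x) \in W_x$ for general $x \in C$, then $\eta \in W$.
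\end{itemize}
\end{lemma}

\begin{proof}
The divisor $C$ is the preimage under $\gamma$ of a general translate of the Schubert divisor. By Kleiman's theorem \cite{Kl74} it is reduced and all its components meet $X^{\circ}$. Since the determinant of $W \otimes \oo_{X'} \to \EE$ vanishes simply along $C$, we obtain $(ii)$.

If $q=n+1$, the Grassmannian is $\PP^n$, the map $\gamma$ is surjective, and $C$ is the preimage of a general hyperplane. So $C$ is irreducible by Bertini's theorem \cite[Theorem 3.3.1]{La04}. Statement $(iii)$ holds because $\dim V/W=1$ and $V$ generates $\EE$.

Assume $q \geq n+2$. Let $P$ be the variety of pairs $(x, \, \ell)$, where $x \in X'$ and $\ell$ is a line in $\EE_x^{\vee} \subset V^{\vee}$. Let $Z$ be the image of the map $\psi \colon P \to \PP^{q-1}$ sending $(x, \, \ell)$ to $\ell$. Then $Z$ is non-degenerate, and it is covered by an $n$-dimensional family of linear spaces of dimension $n-1$; in particular $\dim Z \geq n$. If $\dim Z=n$, infinitely many of these spaces pass through a general point of $Z$. They all lie in the embedded tangent space at that point, so $Z$ coincides with this tangent space, contradicting $q \geq n+2$. Thus $\dim Z \geq n+1$.

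Let $\Pi \subset \PP^{q-1}$ be the linear space of codimension $n$ defined by $W$. By Bertini's theorem $\psi^{-1}(\Pi)$ is irreducible. It surjects onto $C$, which proves $(i)$. A form $\eta$ as in $(iii)$ vanishes on $Z \cap \Pi$. This is a general linear section of $Z$ of positive dimension, so it spans $\Pi$, and $\eta \in W$.
\end{proof}

For surfaces, the maps $\gamma$ and $\psi$ are the Gauss map and the cotangent map used in \cite{MLP11} and \cite{DL26}.

\subsection{Products of linear series}

Let $U$ and $B$ be non-zero, finite-dimensional subspaces of a function field. The multiplication map $\PP(U) \times \PP(B) \to \PP(UB)$ is a base point free projection of the Segre variety, hence it is finite. This gives Hopf's lemma
\begin{equation}\label{eq.hopf}
\dim UB \geq \dim U+\dim B-1.
\end{equation}
We need the following refinement. Its second case is a variant of Castelnuovo's classical argument, and relies on the general position and uniform position theorems \cite[Chapter III, Section 1]{ACGH85}.

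\begin{lemma}\label{lem.product}
Let $C$ be a smooth projective curve, and let $U, \, B \subset \CC(C)$ be finite-dimensional subspaces containing $1$, with $\dim B=r+1 \geq 2$. Let $\oC$ be the smooth projective curve whose function field is generated by $B$. Then
\[
\dim UB \geq \dim U+2r
\]
in each of the following cases:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $U \not\subset \CC(\oC)$;
\item[$\boldsymbol{(ii)}$] $U \subset \CC(\oC)$, $\dim U \geq r+2$ and $g(\oC) \geq r$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $B$ maps $\oC$ birationally onto a non-degenerate curve in $\PP^r$, whose degree we call $\delta$. Take general points $z_1, \ldots, z_r \in \oC$. They span a general hyperplane, defined by an element $b \in B$. Let $\Gamma \subset \oC$ be the corresponding hyperplane section. It consists of $\delta$ distinct points, over which the functions in $U$ and $B$ are regular. The subspace $Ub \subset UB$ vanishes on the preimage of $\Gamma$ in $C$. So it suffices to show that this preimage imposes at least $2r$ conditions on $UB$.

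In case $(i)$, take $u \in U \setminus \CC(\oC)$. Then $u$ is non-constant on the fibre of $C \to \oC$ over each $z_i$. Choose $b_1, \ldots, b_r \in B$ with $b_i(z_i)=1$ and $b_i(z_j)=0$ for $j \neq i$. The $2r$ functions $b_i$, $ub_i$ are linearly independent on the union of these $r$ fibres, as required.

In case $(ii)$ the curve $\oC$ is not rational, so $r \geq 2$. Moreover $\delta \geq 2r$: otherwise the hyperplane bundle would be non-special by Clifford's theorem, and Riemann-Roch would give $g(\oC) \leq \delta-r<r$.

We claim that any $r+1$ points of $\Gamma$ impose independent conditions on $U$. The monodromy group of $\Gamma$ is the full symmetric group, so it is enough to consider $z_1, \ldots, z_r$ and one further point $z \in \Gamma$. Let $\varphi \colon \oC \to \PP^N$ be the map defined by $U$, where $N \geq r+1$. The points $\varphi(z_1), \ldots, \varphi(z_r)$ are general on $\varphi(\oC)$. By the general position theorem they are linearly independent, and their span contains no other point of $\varphi(\oC)$. So, if the claim fails, $\varphi(z)=\varphi(z_i)$ for some $i$. By double transitivity of the monodromy, $\varphi$ is then constant on $\Gamma$. This contradicts $\varphi(z_1) \neq \varphi(z_2)$, and the claim is proved.

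Now choose $2r$ points of $\Gamma$, and let $z$ be any one of them. Divide the others into two sets, with $r$ and $r-1$ elements. By the claim, some $u \in U$ vanishes on the first set and not at $z$. By general position, some $b' \in B$ vanishes on the second set and not at $z$. Then $ub'$ vanishes at all the chosen points except $z$. Hence these $2r$ points impose independent conditions on $UB$.
\end{proof}

\section{The construction}\label{sec.constr}

By Subsection \ref{sub.families}, the inequality in the Main Theorem is a consequence of the following result.

\begin{theorem}\label{theo.main}
Let $\XX \to T$ be a family of maximal variation of $n$-folds of general type, with $n \geq 2$. Assume that some fibre has birational Albanese map. Then:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $\dim T \leq p_g+nq-\frac{1}{2}n(n+1)$;
\item[$\boldsymbol{(ii)}$] if $n=2$, then $\dim T \leq p_g+q$.
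\end{itemize}
\end{theorem}

We prove $(i)$ in this section and $(ii)$ in Section \ref{sec.moduli}. The first step is to show that, at a general fibre, the tangent vectors to $T$ are detected by $\EE^{\vee}$. Next, we turn the deformations with constant periods into a linear series on the polar divisor. Finally, we compare this series with the canonical system of the fibre.

After replacing $T$ by a dense Zariski open subset, we may assume that the Gauss maps of the fibres admit a simultaneous resolution. Fix a polydisc $T^{\circ} \subset T$ over which all Albanese maps are birational and the family has a holomorphic section $\sigma$. Over $T^{\circ}$ we identify the spaces $H^1(X_t, \, \CC)$ with a fixed space $H$ of dimension $2q$. A relative polarization gives a symplectic form $Q$ on $H$, and each $V_t=H^0(X_t, \, \Omega^1_{X_t})$ is a Lagrangian subspace.

Let $X=X_t$, and let $\xi$ be a tangent vector to $T$ at $t$. We choose an open cover $\{X_{\alpha}\}$ of $X$ and sections $v_{\alpha}$ of $T_{\XX}|_X$ over $X_{\alpha}$ lifting $\xi$. The Kodaira-Spencer class of $\xi$ is represented by the cocycle $v_{\alpha}-v_{\beta}$. For $\eta \in V_t$, we write $\xi \cdot \eta \in H^1(X, \, \oo_X)=H/V_t$ for the class of $\eta(v_{\alpha}-v_{\beta})$. Up to sign, $\eta \mapsto \xi \cdot \eta$ is the derivative along $\xi$ of the period map $t \mapsto V_t$. Differentiating the identity $Q|_{V_t}=0$ gives
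\begin{equation}\label{eq.symmetry}
Q(\xi \cdot \eta, \, \omega)=Q(\xi \cdot \omega, \, \eta) \qquad \text{for all } \omega, \, \eta \in V_t.
\end{equation}
By \eqref{eq.factor}, the same cocycle defines a class $\kappa(\xi) \in H^1(X', \, \EE^{\vee})$.

\begin{proposition}\label{prop.kappa}
After replacing $T^{\circ}$ by a smaller polydisc, the map $\xi \mapsto \kappa(\xi)$ is injective at every $t \in T^{\circ}$.
\end{proposition}

\begin{proof}
We may assume that the period map has constant rank, so that $T^{\circ}=T_0 \times T_1$ and the period map is the projection onto $T_1$ followed by an embedding. Choose a holomorphic frame of $V_t \subset H$ depending only on the $T_1$-coordinate; it identifies $V_t^{\vee}$ with $\CC^q$. Over each slice $T_0 \times \{t_1\}$, integration of this frame from $\sigma$ defines a holomorphic map $\mathbf{a}$ from the total space to a \emph{fixed} abelian variety $A$. Its restriction to each fibre is the Albanese map.

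Let $\mathcal{K}_t$ be the space of pairs $(\xi, \, c)$, with $\xi$ tangent to the slice at $t$ and $c \in \CC^q$, such that
\begin{equation}\label{eq.tangent}
d\mathbf{a}(v)+c \in da_t(T_xX_t)
\end{equation}
at every point $x \in X_t$ where $a_t$ is an immersion. Here $v \in T_x\XX$ is a lift of $\xi$, and the condition does not depend on its choice.

Take a point $t_0$ where $\dim \mathcal{K}_t$ is minimal. The space $\mathcal{K}_{t_0}$ is defined by the conditions \eqref{eq.tangent} at finitely many points $x$. Extending these points to local sections of the family, we obtain linear equations in $(\xi, \, c)$ depending holomorphically on $t$. By minimality, they define $\mathcal{K}_t$ for all $t$ near $t_0$. So, after shrinking $T^{\circ}$, the spaces $\mathcal{K}_t$ form a holomorphic vector bundle.

We claim that this bundle is zero. Otherwise it has a nowhere vanishing local section $(\xi(t), \, c(t))$, and $\xi(t) \neq 0$ by \eqref{eq.nosections}. Let $t(\tau)$ be an integral curve of the vector field $\xi$; it lies in a slice. Let $y(\tau) \in A$ satisfy $y'(\tau)=c(t(\tau))$. By \eqref{eq.tangent}, the map $\mathbf{a}+y$ from the total space over this curve to $A$ has constant rank $n$ near a general point of $X_{t(0)}$. So it sends a neighbourhood of this point onto an $n$-dimensional submanifold of $A$. For small $\tau$, the irreducible varieties $a(X_{t(\tau)})+y(\tau)$ all contain a non-empty open subset of this submanifold, hence they coincide. Since the Albanese maps are birational, the varieties $X_{t(\tau)}$ are all birational to each other. This contradicts maximal variation and proves the claim.

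Now assume $\kappa(\xi)=0$. The image of $\kappa(\xi)$ in $V_t^{\vee} \otimes H^1(X', \, \oo_{X'})$ is the map $\eta \mapsto \xi \cdot \eta$, so $\xi$ is tangent to the slice. Moreover $v_{\alpha}-v_{\beta}=w_{\alpha}-w_{\beta}$ for some sections $w_{\alpha}$ of $\EE^{\vee}$ over $\rho^{-1}(X_{\alpha})$. The sections $w_{\alpha}-d\mathbf{a}(v_{\alpha})$ of $V_t^{\vee} \otimes \oo_{X'}$ then glue to a constant $c$. Thus $d\mathbf{a}(v_{\alpha})+c=w_{\alpha}$, which means that $(\xi, \, c) \in \mathcal{K}_t=0$.
\end{proof}

Let $\mathcal{P}$ be the algebraic variety of tuples $p=(t, \, \omega_1, \ldots, \omega_n)$, where $t \in T$ and the $\omega_i$ are linearly independent holomorphic $1$-forms on $X_t$. It has dimension $\dim T+nq$. Over $T^{\circ}$, taking cohomology classes defines a holomorphic map
\[
\Phi \colon \mathcal{P}|_{T^{\circ}} \lr H^{\oplus n}, \qquad p \longmapsto ([\omega_1], \ldots, [\omega_n]).
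\]
Its image lies in the manifold of $Q$-isotropic $n$-frames, which has dimension $2nq-\binom{n}{2}$.

Fix a non-empty open subset $\mathcal{P}^{\circ} \subset \mathcal{P}|_{T^{\circ}}$ on which $\Phi$ has constant rank and $W=\langle \omega_1, \ldots, \omega_n \rangle$ satisfies Lemma \ref{lem.polar}. The fibres of $\Phi$ in $\mathcal{P}^{\circ}$ are manifolds, of a dimension $m$ such that
\begin{equation}\label{eq.m}
\dim T \leq m+nq-\binom{n}{2}.
\end{equation}

Take $p \in \mathcal{P}^{\circ}$, and let $\Lambda$ be the germ at $p$ of the fibre of $\Phi$. A holomorphic $1$-form is determined by its class, so $\Lambda$ embeds in $T$. On the total space over $\Lambda$ we have the multivalued holomorphic functions
\begin{equation}\label{eq.ui}
u_i(x)=\int_{\sigma(t)}^{x} \omega_i, \qquad x \in X_t, \quad i=1, \ldots, n.
\end{equation}
Their periods are constant. Hence the differentials $du_i$ are single-valued holomorphic $1$-forms on the total space, and they restrict to the $\omega_i$ on the fibres.

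Let $X$ be the fibre corresponding to $p$, and use the notation of Subsection \ref{sub.gauss}. Evaluation on $\omega_1, \ldots, \omega_n$ gives an exact sequence
\begin{equation}\label{eq.N}
0 \lr \EE^{\vee} \stackrel{e}{\lr} \oo_{X'}^{\oplus n} \lr \NN \lr 0.
\end{equation}
The sheaf $\NN$ is supported on $C$ and has length one at its generic point. It has projective dimension one, hence no embedded components. So a section of $\NN$ vanishing at the general point of $C$ is zero.

For a local section $f=(f_1, \ldots, f_n)$ of $\oo_{X'}^{\oplus n}$, define a local section of $\bigwedge^{n-1}\EE$ by
\[
\nu(f)=\sum_{i=1}^n (-1)^{i-1} f_i \; \omega_1 \wedge \cdots \wedge \widehat{\omega_i} \wedge \cdots \wedge \omega_n .
\]
If $w$ is a local section of $\EE^{\vee}$, then $\nu(e(w))$ is the contraction $\iota_w \theta$, which vanishes on $C$. So $\nu$ induces a map $\NN \to \bigwedge^{n-1}\EE|_C$. At a general point $x \in C$, this map identifies the fibre of $\NN$ with the line $\bigwedge^{n-1}W_x$. Indeed, in a basis of $W$ with $\omega_1(x)=0$, the fibre of $\NN$ has coordinate $f_1$ and $\nu(f)=f_1 \, \omega_2 \wedge \cdots \wedge \omega_n$.

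Now let $\xi \in T_p\Lambda$ and $c=(c_1, \ldots, c_n) \in \CC^n$. Choose local lifts $v_{\alpha}$ of $\xi$ and set
\[
f_{\alpha}=\big(du_1(v_{\alpha})+c_1, \, \ldots, \, du_n(v_{\alpha})+c_n\big).
\]
The entries of $f_{\alpha}$ are holomorphic functions on $X_{\alpha}$, and
\begin{equation}\label{eq.cocycle}
f_{\alpha}-f_{\beta}=e(v_{\alpha}-v_{\beta}).
\end{equation}
Therefore the restrictions $\nu(f_{\alpha})|_C$ glue to a section
\[
\nu_{\xi, \, c} \in H^0\Big(C, \, \bigwedge\nolimits^{n-1}\EE|_C\Big),
\]
which is independent of the lifts and linear in $(\xi, \, c)$. We denote by $U$ the space of all these sections.

\begin{proposition}\label{prop.U}
We have $\dim U=m+n$.
\end{proposition}

\begin{proof}
Assume $\nu_{\xi, \, c}=0$. The section of $\NN$ defined by the $f_{\alpha}$ vanishes at the general point of $C$, so it is zero. By \eqref{eq.N} we have $f_{\alpha}=e(w_{\alpha})$ for some sections $w_{\alpha}$ of $\EE^{\vee}$. Since $e$ is injective, \eqref{eq.cocycle} gives $v_{\alpha}-v_{\beta}=w_{\alpha}-w_{\beta}$. Thus $\kappa(\xi)=0$, and $\xi=0$ by Proposition \ref{prop.kappa}. We may then take $v_{\alpha}=0$, so that the $w_{\alpha}$ glue to a global section of $\EE^{\vee}$. This section is zero by \eqref{eq.nosections}, hence $c=0$.
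\end{proof}

At the generic point of $C$, the space $U$ lies in the line $\bigwedge^{n-1}W_x$, and $V/W$ embeds in the line $\EE_x/W_x$ by Lemma \ref{lem.polar} $(iii)$. The exterior product identifies the tensor product of these two lines with $\det \EE_x$. After choosing a generator of each line, we regard
\[
U \quad \text{and} \quad B:=V/W
\]
as subspaces of the function field $\CC(C)$, and the exterior product as their multiplication.

\begin{proposition}\label{prop.upper}
We have $\dim UB \leq p_g+q-n-1$.
\end{proposition}

\begin{proof}
Let $D \subset X$ be the zero divisor of the $n$-form $\theta$. It contains $\rho(C)$ as a component, and it may have further, possibly non-reduced, components. Consider the exact sequence
\begin{equation}\label{eq.D}
0 \lr \oo_X \stackrel{\theta}{\lr} \oo_X(K_X) \lr \oo_D(K_X) \lr 0,
\end{equation}
with coboundary $\partial \colon H^0(D, \, \oo_D(K_X)) \to H^1(X, \, \oo_X)$. Let $W^{\perp} \subset H^1(X, \, \oo_X)$ be the annihilator of $W$ under $Q$, and put $R=\partial^{-1}(W^{\perp})$. Then
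\[
\dim R \leq (p_g-1)+(q-n).
\]

Take $(\xi, \, c)$ as above and $\eta \in V$. The expressions $\nu(f_{\alpha}) \wedge \eta$ are holomorphic $n$-forms on the open subsets $X_{\alpha}$ of $X$. Contracting the identity $\theta \wedge \eta=0$ with $v_{\alpha}-v_{\beta}$ and using \eqref{eq.cocycle}, we find
\[
\nu(f_{\alpha}) \wedge \eta-\nu(f_{\beta}) \wedge \eta=(-1)^{n-1} \, \eta(v_{\alpha}-v_{\beta}) \, \theta .
\]
So these forms define a section of $\oo_D(K_X)$, whose coboundary is $\pm \, \xi \cdot \eta$. Again by \eqref{eq.cocycle} we have $\xi \cdot \omega_i=0$ for all $i$, hence $\xi \cdot \eta \in W^{\perp}$ by \eqref{eq.symmetry}. Thus our section belongs to $R$. Since $C$ meets $X^{\circ}$, we can restrict it to the generic point of $C$, where it becomes $\nu_{\xi, \, c} \wedge \eta$. Therefore $UB$ is contained in the image of $R$ under a linear map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.main} $(i)$]
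Hopf's lemma \eqref{eq.hopf} and Propositions \ref{prop.U} and \ref{prop.upper} give
\[
(m+n)+(q-n)-1 \leq p_g+q-n-1,
\]
that is $m \leq p_g-n$. We conclude by \eqref{eq.m}.
\end{proof}

\section{The number of moduli of a surface}\label{sec.moduli}

From now on $n=2$. For $q=3$ the two bounds in Theorem \ref{theo.main} coincide, so we assume
\[
r:=q-3 \geq 1.
\]
We replace the polar curve $C$ by its normalization. The elements of $U$ are sections of $\EE|_C$, locally of the form $f_1\omega_2-f_2\omega_1$; those with $\xi=0$ form the subspace $\langle \omega_1, \, \omega_2 \rangle$. We embed $U$ in $\CC(C)$ by $\nu \mapsto \nu/\omega_2$. Then $U$ contains $1$ and the function
\[
s=\omega_1/\omega_2,
\]
which is non-constant by Proposition \ref{prop.U}. We also normalize $B$ so that it contains $1$. It has dimension $r+1$, and it defines a finite morphism $\pi \colon C \to \oC$ as in Lemma \ref{lem.product}.

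The curves $C$ and $\oC$ and the map $\pi$ depend algebraically on $p \in \mathcal{P}$. So, after shrinking $\mathcal{P}^{\circ}$, we may assume that the two curves vary in smooth families over $\mathcal{P}^{\circ}$ and that $\pi$ is a finite morphism between these families.

\begin{proposition}\label{prop.trace}
Assume that $m>0$ and that $U \subset \CC(\oC)$ for every $p \in \mathcal{P}^{\circ}$. Then $g(\oC) \geq m+2$ for some $p \in \mathcal{P}^{\circ}$.
\end{proposition}

\begin{proof}
Through the natural map $\EE|_C \to \Omega^1_C$, every $\nu \in U$ defines a holomorphic $1$-form $\nu_C$ on $C$. Its trace under $\pi$ is a holomorphic $1$-form on $\oC$. Since $\nu/\omega_2 \in \CC(\oC)$, we have
\[
\tr(\nu_C)=(\nu/\omega_2) \, \tr(\omega_2|_C).
\]
Hence, if $\tr(\omega_2|_C) \neq 0$, the space $U$ embeds in $H^0(\oC, \, \Omega^1_{\oC})$, and we conclude by Proposition \ref{prop.U}.

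Suppose then that $\tr(\omega_2|_C)=0$ for every $p \in \mathcal{P}^{\circ}$. Fix $p$, and consider the families of curves over the germ $\Lambda$, whose points we denote by $t$. By assumption, $s$ is a function on the family of curves $\oC$. Near a general point of the central curve, $(t, \, s)$ are local coordinates on this family and $\pi$ is \'etale. Let
\[
x_1(t, \, s), \, \ldots, \, x_k(t, \, s), \qquad k=\deg \pi,
\]
be the local branches of $\pi^{-1}$. We may assume that they lie in $X_t^{\circ}$. By the definition of $s$, the covector $\omega_1-s\omega_2$ vanishes on the whole tangent plane of the surface $X_t$ at $x_j(t, \, s)$.

Choose local determinations of the functions \eqref{eq.ui}, and set
\[
h(t, \, s)=\sum_{j=1}^k \Big(u_1\big(x_j(t, \, s)\big)-s \, u_2\big(x_j(t, \, s)\big)\Big).
\]
The vector $\partial x_j/\partial s$ is tangent to $X_t$, so it is killed by $du_1-s \, du_2$. Hence
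\[
\frac{\partial h}{\partial s}=-\sum_{j=1}^k u_2(x_j), \qquad
\frac{\partial^2 h}{\partial s^2} \, ds=-\tr(\omega_2|_C)=0 .
\]
So $h$ is an affine function of $s$ for every $t$. The same is then true for its derivative $\partial_{\xi}h$ along any $\xi \in T_p\Lambda$. On the other hand, $\partial_{\xi}x_j$ is a lift of $\xi$, so
\[
\partial_{\xi}h=\sum_{j=1}^k (du_1-s \, du_2)(\partial_{\xi}x_j)
=\sum_{j=1}^k \frac{\nu_{\xi, \, 0}}{\omega_2}(x_j)
=k \, \frac{\nu_{\xi, \, 0}}{\omega_2}.
\]
The last equality holds because $\nu_{\xi, \, 0}/\omega_2$ is a function on $\oC$. Therefore $U$ is spanned by $1$ and $s$. This contradicts Proposition \ref{prop.U}, since $m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.main} $(ii)$]
By \eqref{eq.m} we have $\dim T \leq m+2q-1$, so we must show that
\begin{equation}\label{eq.goal}
m \leq p_g-q+1.
\end{equation}
Every surface of general type satisfies $p_g \geq 2q-4$, see \cite{Be82}. This proves \eqref{eq.goal} when $m \leq r=q-3$.

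Assume $m>r$. If $U \not\subset \CC(\oC)$ for some $p \in \mathcal{P}^{\circ}$, case $(i)$ of Lemma \ref{lem.product} applies at this point. Otherwise, Proposition \ref{prop.trace} provides a point with $g(\oC) \geq \dim U=m+2 \geq r+2$, and case $(ii)$ applies there. In both cases, using Proposition \ref{prop.upper}, we obtain
\[
(m+2)+2(q-3) \leq \dim UB \leq p_g+q-3,
\]
which is \eqref{eq.goal}.
\end{proof}

\begin{corollary}\label{cor.immersion}
Let $S$ be a minimal surface of general type with $q \geq 3$, whose cotangent bundle is globally generated outside a finite set. Then $M(S) \leq p_g+q$. This applies, in particular, if $q \geq 3$ and there are two $1$-forms such that the divisor of $\omega_1 \wedge \omega_2$ is reduced and irreducible.
\end{corollary}

\begin{proof}
The hypothesis is Zariski open in families. So, by Subsection \ref{sub.families}, there is a family of maximal variation of dimension $M(S)$ all of whose fibres $S_t$ satisfy it. Let $Y_t$ be the normalization of the Albanese image of $S_t$, and let $\widetilde{Y}_t$ be a desingularization. The map $S_t \to Y_t$ is finite and unramified outside a finite set. By purity, it is \'etale over the smooth locus of $Y_t$.

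The surface $\widetilde{Y}_t$ is of general type. Otherwise, by \cite[Section 10]{Ue75}, $Y_t$ would be a smooth elliptic fibre bundle over a curve, and its \'etale cover $S_t$ would not be of general type. Moreover $\widetilde{Y}_t$ has birational Albanese map, $q(\widetilde{Y}_t)=q$ and $p_g(\widetilde{Y}_t) \leq p_g$.

Since $\Alb(\widetilde{Y}_t) \to \Alb(S_t)$ is an isogeny, $Y_t$ is the normalization of the Albanese image of $\widetilde{Y}_t$, so it is determined by its birational class. Its smooth locus has only countably many finite \'etale covers. Hence, after a quasi-finite dominant base change, the surfaces $\widetilde{Y}_t$ form a family of maximal variation, and Theorem \ref{theo.main} gives $M(S) \leq p_g+q$.

For the last statement, suppose that $\Omega^1_S$ fails to be globally generated along a curve. This curve must be the divisor of $\omega_1 \wedge \omega_2$. So every exterior product of two $1$-forms is a constant multiple of $\omega_1 \wedge \omega_2$. By Cramer's rule, every $1$-form is then a constant linear combination of $\omega_1$ and $\omega_2$, contradicting $q \geq 3$.
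\end{proof}

\section{Two series of examples}\label{sec.examples}

\subsection{Varieties with birational Albanese map and many moduli}

\begin{proposition}\label{prop.sharp}
\begin{itemize}
\item[$\boldsymbol{(i)}$] For every $n \geq 2$ and $p_g \geq n+1$, there is a family with $q=n+1$ attaining the bound in Theorem \ref{theo.main} $(i)$. Every smooth ample divisor $S$ in an abelian threefold satisfies $M(S)=p_g+q$.
\item[$\boldsymbol{(ii)}$] For $q \geq 4$, the product $S$ of two curves of genera $2$ and $q-2$ satisfies $M(S)=p_g+q-2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ be a smooth ample divisor in an abelian variety $A$ of dimension $n+1$, and set $k=h^0(A, \, \oo_A(X))$. Every $k \geq 1$ occurs: take the preimage of a smooth theta divisor under an isogeny of degree $k$. The Lefschetz theorem gives $A=\Alb(X)$, and adjunction gives $p_g=k+n$.

Letting the polarized abelian variety vary in its moduli space and $X$ vary in its linear system, we obtain a family of dimension
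\[
\tfrac{1}{2}(n+1)(n+2)+k-1=p_g+\tfrac{1}{2}n(n+1)=p_g+nq-\tfrac{1}{2}n(n+1).
\]
The birational class of $X$ determines the pair $(A, \, X)$ up to isomorphisms and translations, and only finitely many translations preserve the linear system of $X$. So this family has maximal variation, and $(i)$ follows.

For the product in $(ii)$ the Albanese map is an embedding and $p_g=2q-4$. Its small deformations are products, so $M(S)=3+3(q-3)=p_g+q-2$.
\end{proof}

\subsection{Surfaces of Albanese degree $d \geq 2$}

Like the counterexamples in \cite{Cat84}, the following surfaces are branched covers. They show that $1$ is the only Albanese degree for which \eqref{eq.castelnuovo} always holds.

\begin{proposition}\label{prop.covers}
Fix $d \geq 2$ and $q \geq 3$. There exist minimal surfaces of general type with irregularity $q$, without irrational pencils and with Albanese map of degree $d$ onto its image, such that $M-p_g$ is arbitrarily large.
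\end{proposition}

\begin{proof}
Let $Y$ be a smooth complete intersection surface of very ample divisors in a simple abelian variety $A$ of dimension $q$, so that $\Alb(Y)=A$. Fix a very ample divisor $F$ on $Y$, and put $\LL=\oo_Y(kF)$ with $k \geq 1$. In the total space of $\LL$, with tautological section $y$, consider the smooth surfaces $S$ of equation
\[
y^d+b_2y^{d-2}+\cdots+b_d=0, \qquad b_j \in H^0(Y, \, \LL^j).
\]
They form an irreducible family, which contains the simple cyclic covers with smooth branch curve. The projection $\pi \colon S \to Y$ satisfies
\[
\pi_*\oo_S=\bigoplus_{j=0}^{d-1}\LL^{-j}, \qquad K_S=\pi^*\big(K_Y+(d-1)kF\big).
\]
Thus $K_S$ is ample, and $q(S)=q$ by Kodaira vanishing.

The map $H_1(S, \, \mathbb{Z}) \to H_1(Y, \, \mathbb{Z})$ is surjective for the cyclic covers, which have points of total ramification, and hence for all members of the family. So $\Alb(S)=A$, and the Albanese map has degree $d$ onto $Y$. An irrational pencil would induce a surjection from $A$ onto the Jacobian of its base. Since $A$ is simple, this would be an isogeny mapping $Y$ into a curve, which is impossible.

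An isomorphism between two members of the family induces an automorphism of $Y$, and $\mathrm{Aut}(Y)$ is finite. An isomorphism over the identity of $Y$ multiplies $y$ by a constant, because $y$ spans the sections of trace zero in
\[
H^0(S, \, \pi^*\LL)=H^0(Y, \, \LL) \oplus \CC y .
\]
So the fibres of the map from our parameter space to the moduli space have dimension at most $1$. Hence
\[
M(S) \geq \sum_{j=2}^d h^0(Y, \, jkF)-1, \qquad
p_g(S)=p_g(Y)+\sum_{j=1}^{d-1}h^0(Y, \, K_Y+jkF).
\]
Riemann-Roch now gives $M(S)-p_g(S) \geq \frac{1}{2}(d^2-1)F^2k^2+O(k)$, which tends to infinity with $k$.
\end{proof}

\section{Open problems}\label{sec.open}

\begin{itemize}
\item[$\boldsymbol{(1)}$] For fixed $q \geq 4$, the maximum of $M-p_g$ among surfaces with birational Albanese map lies between $q-2$ and $q$. We have not determined its exact value. Is it $\max\{3, \, q-2\}$? For $q=4$, the value $3$ is reached by the symmetric square of a curve of genus $4$.

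\item[$\boldsymbol{(2)}$] Do all surfaces with birational Albanese map and $M=p_g+q$ deform to smooth ample divisors in abelian threefolds?

\item[$\boldsymbol{(3)}$] What is the optimal coefficient of $q$ in Theorem \ref{theo.main} $(i)$ when $n \geq 3$?
\end{itemize}

\end{document}
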